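\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{A QUANTUM SINGULARITY THEOREM FOR STATIC SPACETIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that energy conditions prevent the quantum healing of singularities in four-dimensional static spacetimes, with no spatial symmetry and no asymptotic form assumed. In particular, a classically singular vacuum or perfect-fluid spacetime with nonnegative energy density and lapse bounded away from zero is quantum mechanically singular. A second criterion allows any lapse. The constants in the theorem are optimal.
\end{abstract}

\section{Introduction}

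Can one decide from the matter content, without knowing the form of the metric, that a classical singularity will remain singular for a quantum particle? We show that in a wide range of cases one can.

Konkowski and Helliwell \cite{KH,HK} studied spacetimes that behave at small $r$ like
\begin{equation}\label{power}
ds^2=r^\beta(-dt^2+dr^2)+C^{-2}r^\gamma d\theta^2+r^\delta(dz+A\,d\theta)^2 .
\end{equation}
For $A=0$ they found a quantum singular ``bowl'' with base $\beta=-2$, vertical walls $\gamma+\delta=-2$ and $\gamma+\delta=6$, and two tilted walls. They also asked which parts of it survive an energy condition. The closest result to ours is that of Blau, Frank and Weiss \cite{BFW}: in a two-parameter family of spherically symmetric power-law metrics, timelike singularities obeying the strict dominant energy condition are not healed. Both analyses separate variables.

Later work on incomplete manifolds dispenses with symmetry. It gives sufficient conditions for healing \cite{PRS,NN}, and converse results when the metric has a prescribed boundary degeneracy \cite{Rob,BQ} or the singular set is cut out of a known complete space \cite{HMS}. Here nothing is assumed about the shape or dimension of the singular set, or about the rate at which the curvature diverges. To our knowledge this is the first theorem deriving quantum singularity from energy conditions in this generality.

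\section{Types of Singularities}

Throughout, the spacetime is $\mathbb R\times\Sigma$ with metric
\[
g=-V^2dt^2+h ,
\]
where $(\Sigma,h)$ is a smooth connected Riemannian 3-manifold without boundary and the lapse $V=e^U$ is a smooth positive function on $\Sigma$.

\subsection{Classical Singularities}

We call the spacetime classically singular if it has an incomplete geodesic, or an inextendible timelike curve of bounded acceleration and finite proper time. Maximality will not be needed.

To locate singularities we use the metrics $h_\tau=V^{-2\tau}h$. A \emph{$\tau$-boundary point} is a point of the metric completion of $(\Sigma,h_\tau)$ that is not in $\Sigma$. The $0$-boundary points lie at finite proper distance, and the $1$-boundary points at finite light travel time. ``Near $p$'' means on the part of $\Sigma$ in some ball about $p$.

\subsection{Quantum Singularities}

A Klein--Gordon field of mass $M\ge0$ obeys $\partial_t^2\Psi=-\mathcal A\Psi$, where
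\[
\mathcal A=-V\operatorname{div}_h(V\nabla\,\cdot\,)+M^2V^2
\]
acts on $C_0^\infty(\Sigma)\subset L^2(\mu)$, with $d\mu=V^{-1}d\mathrm{vol}_h$. Following Wald \cite{Wald} and Horowitz and Marolf \cite{HM}, the spacetime is \emph{QM-nonsingular} if $\mathcal A$ is essentially self-adjoint, and \emph{QM-singular} otherwise.

We use two standard facts. First, $\mathcal A$ is essentially self-adjoint if and only if $(\mathcal A+1)C_0^\infty$ is dense \cite[Theorem X.26]{RS}. Second, it is so whenever $h_1$ is complete, being then a nonnegative Schr\"odinger operator with smooth potential on a complete weighted manifold \cite{BMS}. We may work with real functions.

\section{Static Spacetimes and Energy Conditions}

Let $n=V^{-1}\partial_t$, and let $\Ric$ be the spacetime Ricci tensor. For $h$-unit vectors $X$ tangent to $\Sigma$ put
\[
E_\tau(X)=\Ric(X,X)+\tau\Ric(n,n).
\]
Inequalities for $E_\tau$ are meant for all such $X$. The null energy condition is $E_1\ge0$. The strong energy condition is $E_\tau\ge0$ for all $\tau\ge1$. In terms of the density and principal pressures, Einstein's equations give
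\[
E_\tau(e_1)=4\pi\left[(1+\tau)(\rho+p_1)-(1-\tau)(p_2+p_3)\right],
\]
and likewise for $e_2,e_3$. Two cases cover much of ordinary matter:
\begin{itemize}
\item $E_0$ is bounded below in vacuum with any cosmological constant, and for static scalar fields with potential bounded below.
\item $E_{1/3}\ge0$ reads $2(\rho+p_1)\ge p_2+p_3$, with permutations. It holds for every perfect fluid with $\rho\ge0$, for all matter with $0\le p_i\le\rho$, for static scalar fields with nonnegative potential, and for sums of these.
\end{itemize}

We consider three classes of boundary points $p$. In each, $K$ is some positive constant.
\begin{itemize}
\item \textbf{Class A.} For some $0\le\tau<\sqrt2-1$, $p$ is a $\tau$-boundary point near which $\inf V>0$ and $E_\tau\ge-KV^{-2\tau}$.
\item \textbf{Class B.} $p$ is a $0$-boundary point at which $V$ has a finite positive limit, and near which $E_\tau\ge-K$ for two distinct values of $\tau$. The strong energy condition suffices, so electromagnetic fields are allowed.
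\item \textbf{Class C.} $p$ is a $1$-boundary point near which
\begin{equation}\label{margin}
E_1(X)\ge\kappa\,(XU)^2-KV^{-2}\qquad\text{for some constant }\kappa>6 .
\end{equation}
\end{itemize}
Condition (\ref{margin}) is the null energy condition with a margin set by the acceleration $\nabla U$ of static observers. Class C places no bound on $V$.

\section{Classical Singularity Analysis}

\begin{proposition}\label{classical}
If $\inf V>0$ and the spacetime is classically singular, then it has a $\tau$-boundary point for every $\tau\ge0$.
\end{proposition}

\begin{proof}
Suppose $h$ is complete. Along a curve with tangent $T$, put $e=V^2\dot t$. The squared $h$-speed is $e^2/V^2+g(T,T)$. On a geodesic $e$ is constant. On a future-directed unit timelike curve with acceleration $a$ we have $|\dot e|=|g(\partial_t,a)|\le|a|e$. In both cases $\dot t$ and the $h$-speed are bounded on finite parameter intervals, so the curve can be continued.

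Thus $h$ is incomplete in a singular spacetime. Since $h_\tau$ is bounded by a multiple of $h$, a nonconvergent Cauchy sequence for $h$ is also one for $h_\tau$.
\end{proof}

\section{Quantum Singularity Analysis}

\begin{theorem}\label{main}
A static spacetime with a boundary point of Class A, B or C is QM-singular for every mass $M\ge0$.
\end{theorem}

The hypothesis is local: nothing is required of the spacetime away from that one point.

\begin{corollary}\label{cor1}
Suppose $\inf V>0$, and either $E_0$ is bounded below or $E_{1/3}\ge0$. If the spacetime is classically singular, it is QM-singular. If also $\sup V<\infty$, the converse holds.
\end{corollary}

\begin{proof}
Proposition \ref{classical} supplies a point of Class A. Conversely, the slices are totally geodesic, so $h$ is complete in a classically nonsingular spacetime. If $V$ is bounded, $h_1$ is then complete too.
\end{proof}

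\begin{corollary}
If (\ref{margin}) holds everywhere, the spacetime is QM-nonsingular if and only if the optical metric $h_1$ is complete.
\end{corollary}

For example, Corollary \ref{cor1} applies to every incomplete Weyl vacuum solution with $U\ge0$, such as the negative-mass Curzon solution, whose coefficients are not power laws. For $V=1$ it says that \emph{the Laplacian of a 3-manifold with Ricci curvature bounded below is essentially self-adjoint if and only if the manifold is complete}.

To prove the theorem we assume that $\mathcal A$ is essentially self-adjoint. We construct a positive solution $u$ that can be approximated, with its second derivatives, by compactly supported functions. This forces $u$ to vanish at the ends of a family of geodesics, while a gradient estimate prevents it from doing so.

\subsection{A Conformal Change}

For a smooth function $\varphi=\varphi(U)$ set
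\[
\tilde h=e^{-2\varphi}h,\quad dm=e^{U+\varphi}d\mathrm{vol}_{\tilde h},\quad
\sigma=1+\varphi'(U),\quad W=e^{2\varphi-2U}.
\]
The operator $L=\Delta_{\tilde h}+\sigma\langle\nabla U,\nabla\,\cdot\,\rangle_{\tilde h}$ is symmetric in $L^2(m)$, and
\begin{equation}\label{relation}
d\mu=W\,dm,\qquad W(\mathcal A+1)=-L+W+M^2e^{2\varphi}.
\end{equation}
Its Bakry--\'Emery tensor is $\Ric_m=\Ric_{\tilde h}-\Hess_{\tilde h}(U+\varphi)$. The behavior of this tensor under such changes was worked out in general by Sturm \cite{Sturm}. For the optical metric see also \cite{BF}. Here the standard conformal formulas give, with right side computed in $h$,
\[
\Ric_m=\Ric_h-\Hess U-d\varphi^2-2\,d\varphi\,dU+\bigl(\Delta\varphi+\langle d\varphi,dU\rangle\bigr)h .
\]
In a static spacetime $\Ric|_\Sigma=\Ric_h-\Hess U-dU^2$ and $\Ric(n,n)=\Delta U+|dU|^2$. Hence, for $h$-unit $X$,
\begin{equation}\label{ricm}
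\Ric_m(X,X)=E_{\varphi'(U)}(X)+(2-\sigma^2)(XU)^2+\varphi''(U)\,|dU|_h^2 .
\end{equation}

We choose $\varphi$ and a constant $\epsilon>0$ as follows.
\begin{itemize}
\item Class A: $\varphi=\tau U$ and $\epsilon=2-(1+\tau)^2$.
\item Class B: let $U_0$ be the limit of $U$ at $p$, and let $\tau_1<\tau_2$ be the two given values. Take $\varphi$ bounded, with $\varphi'(U_0)\in(\tau_1,\tau_2)$ and $\varphi''(U_0)$ large. Near $p$ we have $E_{\varphi'}\ge-K$, because $E_\tau$ is affine in $\tau$. The last term of (\ref{ricm}) lets us take $\epsilon>\sup\sigma^2$ in (\ref{curv}) below.
\item Class C: $\varphi=U$ and $\epsilon=\kappa-2>4=\sigma^2$.
\end{itemize}

From now on all distances, derivatives and integrals refer to $(\tilde h,m)$, and $\|\cdot\|$ is the $L^2(m)$ norm. In every class $p$ is a boundary point for $\tilde h$. Let $B_R$ be the set of points of $\Sigma$ at distance less than $R$ from $p$. Enlarging $K$ if necessary, fix $R$ so small that $B_{4R}$ is not dense in $\Sigma$ and, on $B_{4R}$,
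\begin{equation}\label{curv}
\Ric_m\ge\epsilon\,dU^2-K\tilde h,\qquad W\text{ and }\sigma\text{ are bounded}.
\end{equation}
We shall use Bochner's formula \cite{BGL},
\begin{equation}\label{bochner}
\tfrac12L|\nabla v|^2=|\Hess v|^2+\langle\nabla v,\nabla Lv\rangle+\Ric_m(\nabla v,\nabla v).
\end{equation}
The letters $C,c$ now denote positive constants that may change from line to line.

\subsection{A Positive Solution}

Fix a Lipschitz function $0\le\chi\le1$ equal to $1$ on $B_{2R}$ and to $0$ off $B_{3R}$. For $0\le s\le M^2$ and $v,f\in C_0^\infty$ put
\[
T_s=-L+W+se^{2\varphi},\qquad
\|v\|_s^2=\int\bigl(|\nabla v|^2+(W+se^{2\varphi})v^2\bigr)dm,
\]
\[
N_s(f)=\|\chi f\|+\sup_{0\ne\psi\in C_0^\infty}\frac{\int f\psi\,dm}{\|\psi\|_s}.
\]
The mass term may be unbounded near $p$. The first lemma, an estimate of the kind known as separation, will let us remove it.

\begin{lemma}\label{apriori}
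For $v\in C_0^\infty$, with $C$ independent of $s$,
\[
\|v\|_s+\|\chi\Hess v\|+\|\chi se^{2\varphi}v\|\le C\,N_s(T_sv).
\]
\end{lemma}

\begin{proof}
Write $D=Lv$, $b=\langle\nabla U,\nabla v\rangle$, $w=se^{2\varphi}v$, and
\[
S=\|\chi\Hess v\|+\|\chi b\|+\|\chi D\|,\qquad P=\|\chi(D-w)\|+\|v\|_s .
\]
Since $\|v\|_s^2=\int vT_sv\,dm$ and $\|\chi Wv\|\le C\|v\|_s$, we have $P\le CN_s(T_sv)$. Also $\|\chi w\|\le S+P$. It therefore suffices to prove $S^2\le C\mathcal E$, where $\mathcal E=SP+P^2$.

Multiply (\ref{bochner}) by $\chi^2$ and integrate by parts. The terms containing $\nabla\chi$ are at most $CSP$, so
\begin{equation}\label{first}
\|\chi\Hess v\|^2+\epsilon\|\chi b\|^2\le\|\chi D\|^2+C\mathcal E .
\end{equation}
In Class B, and in Class A with $\tau=0$, the function $\varphi$ is bounded. Then $\|\chi w\|\le C\|v\|_s$, hence $\|\chi D\|\le CP$, and we are done.

Otherwise $\varphi=\tau U$ with $0<\tau\le1$. Integration by parts gives
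\[
\int\chi^2Dw=-\int\chi^2se^{2\varphi}|\nabla v|^2-2\tau\int\chi^2wb-2\int\chi w\langle\nabla\chi,\nabla v\rangle .
\]
Substituting $w=D+(w-D)$, we obtain
\begin{equation}\label{second}
\|\chi D\|^2+2\tau\int\chi^2Db\le C\mathcal E .
\end{equation}
Now insert $|\Hess v|^2\ge(D-\sigma b)^2/3$ into (\ref{first}). Since $\sigma/\tau\ge2$,
\begin{align*}
\Bigl(\epsilon+\frac{\sigma^2}3\Bigr)\|\chi b\|^2
&\le\frac23\|\chi D\|^2+\frac{2\sigma}3\int\chi^2Db+C\mathcal E\\
&\le\frac{\sigma}{3\tau}\Bigl(\|\chi D\|^2+2\tau\int\chi^2Db\Bigr)+C\mathcal E\le C\mathcal E .
\end{align*}
Then (\ref{second}) gives $\|\chi D\|^2\le C\mathcal E$, and (\ref{first}) bounds the Hessian.
\end{proof}

\begin{lemma}\label{solution}
If $\mathcal A$ is essentially self-adjoint, there are a smooth function $u>0$ on $\Sigma$ and functions $v_j\in C_0^\infty$ such that $Lu=Wu$ on $B_{4R}$ and
\begin{equation}\label{approx}
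\|u-v_j\|_0+\|\chi\Hess(u-v_j)\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_s$ be the completion of $C_0^\infty$ in the norm $N_s$. Call $s$ \emph{good} if $T_sC_0^\infty$ is dense in $Y_s$. By (\ref{relation}) and (\ref{curv}), $N_s(Wf)\le C\|f\|_{L^2(\mu)}$ and $T_{M^2}=W(\mathcal A+1)$. So $s=M^2$ is good.

Let $s>0$ be good. By Lemma \ref{apriori}, the map $Q:T_sv\mapsto se^{2\varphi}v$ extends to an operator on $Y_s$ whose norm is at most some $C_0\ge1$ independent of $s$. For $s'=s-s/(2C_0)$ we have
\[
T_{s'}=\bigl(1-Q/(2C_0)\bigr)T_s .
\]
The first factor is invertible, and the norms $N_s$ and $N_{s'}$ are equivalent, so $s'$ is good. Hence there are good values $s_j\to0$. (If $M=0$, take $s_j=0$.)

Fix $f\in C_0^\infty$, nonnegative, nonzero and supported off $B_{4R}$. Choose $v_j$ with $N_{s_j}(T_{s_j}v_j-f)\to0$. Since $N_{s_j}(f)\le N_0(f)<\infty$, Lemma \ref{apriori} shows that $v_j$ is bounded in the Hilbert norm $(\|v\|_0^2+\|\chi\Hess v\|^2)^{1/2}$. A subsequence has a weak limit $u$, and passing to convex combinations gives (\ref{approx}).

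In the sense of distributions $T_0u=f$, so $u$ is smooth. As $u$ lies in the $\|\cdot\|_0$-closure of $C_0^\infty$, we may test this equation with the negative part of $u$, and we find $u\ge0$. The strong maximum principle gives $u>0$.
\end{proof}

\subsection{A Gradient Estimate}

The next lemma is an integral version of the Cheng--Yau estimate \cite{CY,WZ}. Property (\ref{approx}) takes the place of completeness, much as essential self-adjointness does in Bakry--\'Emery theory \cite{BGL}.

\begin{lemma}\label{gradient}
There is $C_1$ such that $\|\nabla u^{1/k}\|_{L^{2k}(B_R)}\le C_1$ for all integers $k\ge1$.
\end{lemma}

\begin{proof}
Let $z=|\nabla u|/u$ and $b=\langle\nabla U,\nabla u\rangle$. On $B_{4R}$,
\[
\langle\nabla u,\nabla Lu\rangle=W|\nabla u|^2+2(\sigma-2)Wub\ge-\epsilon b^2-Cu^2 .
\]
So (\ref{bochner}), (\ref{curv}) and the inequality $|\nabla|\nabla u||\le|\Hess u|$ give $L|\nabla u|\ge-C|\nabla u|$ wherever $z>1$.

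Let $F$ be smooth, convex and nondecreasing, zero on a neighborhood of $[0,1]$, affine for large $z$, and such that $F'\le kz^{k-1}$. Then $\Phi=uF(z)$ is smooth, $0\le\Phi\le uz^k$, and
\begin{equation}\label{sub}
L\Phi=F'L|\nabla u|+(F-zF')Wu+uF''|\nabla z|^2\ge-CuzF' ,
\end{equation}
with $C$ independent of $F$ and $k$.

Take a Lipschitz function $0\le\eta\le1$ equal to $1$ on $B_R$ and to $0$ off $B_{2R}$. Put $\zeta=\eta^k$ and
\[
I_k=\int_{B_{2R}}\eta^{2k-2}z^{2k}u^2\,dm .
\]
Note that $I_1\le\|u\|_0^2<\infty$.

We must justify using $\zeta\Phi$ and $\zeta^2\Phi$ as test functions. The function $G(a,a')=aF(a'/a)$ extends to a Lipschitz function on the closed positive quadrant, and is bounded by a multiple of $a'$. By (\ref{approx}), the compactly supported Lipschitz functions $G(|v_j|,|\nabla v_j|)$ are bounded in $H^1(B_{2R},m)$ and converge locally to $\Phi$. Taking convex combinations, we see that $\zeta\Phi$ and $\zeta^2\Phi$ are $H^1$ limits of nonnegative, compactly supported Lipschitz functions. The right side of (\ref{sub}) is in $L^2(B_{2R})$, since $F'$ is bounded.

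We may therefore test (\ref{sub}) with $\zeta^2\Phi$:
\[
\|\nabla(\zeta\Phi)\|^2=\int\langle\nabla\Phi,\nabla(\zeta^2\Phi)\rangle+\int\Phi^2|\nabla\zeta|^2\le Ck^2I_k .
\]
Next, $L\log u=W-z^2$. Testing with $\psi^2$ gives
\[
\int z^2\psi^2\le2\int W\psi^2+4\|\nabla\psi\|^2
\]
for Lipschitz $\psi$ of compact support in $B_{4R}$. By Fatou's lemma this extends to $\psi=\zeta\Phi$, so $\int\zeta^2\Phi^2z^2\le Ck^2I_k$.

Let $F$ tend to $(z^k-1)_+$, and use $z^k\le(z^k-1)_++1$. This gives
\[
I_{k+1}\le Ck^2I_k+2I_1 .
\]
By induction $I_k\le(C_1k)^{2k}$ for some $C_1$. Finally, $|\nabla u^{1/k}|^{2k}=k^{-2k}z^{2k}u^2$.
\end{proof}

\subsection{Geodesics That Run to the Boundary}

Fix $\ell<\min(R/2,1/C_1)$. Choose a compact set $Z\subset B_\ell$ of positive measure, and $d_0>0$ such that the closed $d_0$-neighborhood $Z'$ of $Z$ is compact. Let $\Omega\supset Z'$ be any precompact open set with smooth boundary.

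For $y\in Z$ the distance $\xi=\xi(y)$ to $\partial\Omega$ satisfies $d_0\le\xi<\ell$, because a path from $y$ toward $p$ must leave $\Omega$. Apart from the cut locus, which has measure zero, there is a unique shortest geodesic $c_y:[0,\xi]\to\overline\Omega$ from a point $\pi(y)\in\partial\Omega$ to $y$. It lies in $B_R$.

In normal coordinates based on $\partial\Omega$, write $dm=J\,dx\,dS$, where $x$ is arclength along these geodesics and $dS$ is area on $\partial\Omega$. Then $J>0$ on $[0,\xi]$.

\begin{lemma}\label{volume}
There are $\nu<3$ and $c>0$, independent of $\Omega$ and $y$, such that $J(x)\ge c\,x^\nu J(\xi)$ for $0<x\le\xi$.
\end{lemma}

\begin{proof}
Primes now denote $d/dx$. Let $H=J'/J$, so that $H-\sigma U'$ is the mean curvature of the two-dimensional level sets of $x$. The Riccati equation and (\ref{curv}) give
\begin{equation}\label{riccati}
H'\le-\tfrac12(H-\sigma U')^2-\epsilon U'^2+K\le-H^2/\nu_0+K,
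\end{equation}
where $\nu_0=2+\sup\sigma^2/\epsilon$. Thus $(J^{1/\nu_0})''\le\omega^2J^{1/\nu_0}$ with $\omega^2=K/\nu_0$. Sturm comparison yields
\[
J(x)\ge\Bigl(\frac{\sinh\omega x}{\sinh\omega\xi}\Bigr)^{\nu_0}J(\xi),\qquad
-\nu_0\omega\coth\omega(\xi-x)\le H(x)\le\nu_0\omega\coth\omega x .
\]
In Classes B and C we have $\nu_0<3$, and the lemma follows.

In Class A, $\sigma$ is a positive constant. We first bound $V$ from above along $c_y$. Put $x_1=\xi-d_0/2$. Then $c_y([x_1,\xi])\subset Z'$, where $U$ is bounded. Also $x_1H(x_1)\ge-C$ and $xH(x)\le C$. Since $a-xa^2/2\le1/(2x)$ for all real $a$, (\ref{riccati}) gives
\[
(xH)'\le\frac1{2x}+\sigma U'+Kx .
\]
Integration from $x$ to $x_1$ shows that $V^\sigma\le Cx^{-1/2}$. Because $V$ is also bounded below, the parameter $\lambda(x)=\int_0^xV^\sigma$ satisfies
\[
cx\le\lambda(x)\le C .
\]

We now use $\lambda$ as in the comparison theory of Wylie and Yeroshkin \cite{WY}. Put $q=HV^{-\sigma}$. The first inequality in (\ref{riccati}) implies $q'\le-\lambda'q^2/2+KV^{-\sigma}$. Hence
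\[
(\lambda^2q)'\le\lambda'\bigl(2\lambda q-\tfrac12\lambda^2q^2\bigr)+C\lambda^2\le2\lambda'+C\lambda^2 .
\]
Integrating from $0$ gives $q\le2/\lambda+C$, that is, $H\le2\lambda'/\lambda+C\lambda'$. A second integration gives
\[
\frac{J(\xi)}{J(x)}\le\frac{\lambda(\xi)^2}{\lambda(x)^2}\,e^{C\lambda(\xi)}\le\frac C{x^2}.
\]
So $\nu=2$ works.
\end{proof}

Write the integral over $Z$ in normal coordinates and apply Lemma \ref{volume}. For every measurable $f\ge0$ we obtain
\begin{equation}\label{rays}
\int_Z\int_0^{\xi(y)}x^\nu f(c_y(x))\,dx\,dm(y)\le C_2\int_{B_R}f\,dm ,
\end{equation}
where $C_2=\ell/c$ does not depend on $\Omega$.

\subsection{Proof of Theorem \ref{main}}

Assume that $\mathcal A$ is essentially self-adjoint, and take $u$ and $v_j$ from Lemma \ref{solution}. Choose $\Omega_j$ as above, containing the support of $v_j$, and let $\pi_j$ be the corresponding projection. For any smooth $v$, along $c_y$,
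\[
v(\pi_jy)=v(y)-\xi v'(\xi)+\int_0^\xi x\,v''\,dx,\qquad|v''|\le|\Hess v| .
\]
Because $\nu<3$, the integral $\int_0^\ell x^{2-\nu}dx$ is finite. The Cauchy--Schwarz inequality and (\ref{rays}) then give
\[
\|v\circ\pi_j\|_{L^2(Z)}\le C\bigl(\|v\|_{H^1(Z)}+\|\Hess v\|_{L^2(B_R)}\bigr),
\]
with $C$ independent of $j$. Take $v=u-v_j$. Since $v_j\circ\pi_j=0$, (\ref{approx}) shows that
\begin{equation}\label{trace}
\|u\circ\pi_j\|_{L^2(Z)}\to0 .
\end{equation}

On the other hand, let $k\ge3$ and integrate the derivative of $u^{1/k}$ along $c_y$. H\"older's inequality, (\ref{rays}) and Lemma \ref{gradient} give
\[
\|u^{1/k}-u^{1/k}\circ\pi_j\|_{L^{2k}(Z)}\le C_2^{1/(2k)}C_1\Bigl(\int_0^\ell x^{-\nu/(2k-1)}dx\Bigr)^{1-1/(2k)} .
\]
By (\ref{trace}), the left side tends to $\|u\|_{L^2(Z)}^{1/k}$ as $j\to\infty$. Now let $k\to\infty$. Since $u>0$, we obtain $1\le C_1\ell$, contrary to the choice of $\ell$. \qed

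\section{Power-Law Spacetimes and Sharpness}

Suppose that, at small $r$, the lapse and spatial metric are merely within constant factors of those of (\ref{power}), with $-2<\beta\le0$. Then $r=0$ is at finite distance and $V$ is bounded below there. By Theorem \ref{main}, either energy condition of Corollary \ref{cor1} makes the spacetime QM-singular. This holds for all $\gamma,\delta,C,A$, however the metric depends on $\theta$ and $z$.

Exact power laws show that the hypotheses of the theorem are needed. Take $A=0$ and $\gamma=\delta$ in (\ref{power}). The Ricci tensor is diagonal, and
\begin{gather*}
r^{\beta+2}\Ric(n,n)=\tfrac12\beta(\gamma-1),\qquad
r^{\beta+2}E_1(e_r)=\tfrac12\gamma(2+2\beta-\gamma),\\
r^{\beta+2}\Ric(e_\theta,e_\theta)=r^{\beta+2}\Ric(e_z,e_z)=-\tfrac12\gamma(\gamma-1).
\end{gather*}
Every radial mode has potential $\frac\gamma2(\frac\gamma2-1)r^{-2}$ plus nonnegative terms. If $\gamma\le-1$ or $\gamma\ge3$, this is at least $3/(4r^2)$. All modes are then limit point at both ends, so the spacetime is QM-nonsingular \cite{HK,RS}. For instance, $\beta=0$, $\gamma=3$ shows that some energy condition is necessary.

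\subsection{Class A}

For $\tau>\sqrt2-1$ take $\gamma=-(1+\tau)$ and $\beta=\gamma/\tau$. Then $E_\tau=0$ identically, and $V\to\infty$ as $r\to0$. The radial $h_\tau$-length $\int_0^1 r^{-(1-\tau^2)/(2\tau)}dr$ is finite, yet the spacetime is QM-nonsingular. So $\sqrt2-1$ cannot be increased in the definition of Class A.

\subsection{Class B}

Take $\beta=-3/2$ and $\gamma=-1$, a point on the wall $\gamma+\delta=-2$. The strong energy condition holds and $r=0$ is at finite proper distance, but the spacetime is QM-nonsingular. So the limit of $V$ cannot be allowed to be infinite.

\subsection{Class C}

The spherical analogue of the point $\beta=1$, $\gamma=\delta=3$ on the wall $\gamma+\delta=6$ is Tolman's singular fluid sphere \cite{Tolman},
\[
ds^2=r\bigl(-dt^2+dr^2+\tfrac27r^2d\Omega^2\bigr),\qquad
8\pi\rho=\frac5{4r^3},\quad 8\pi p_i=\frac1{4r^3}.
\]
Here $E_1=3/(2r^3)=6|dU|_h^2$, so (\ref{margin}) holds with $\kappa=6$. Radial null geodesics are incomplete. All radial potentials are at least $3/(4r^2)$, so the singularity is healed. Thus $\kappa>6$ is sharp.

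This solution has $E_\tau\ge0$ for all $\tau\ge0$, so $V$ cannot be allowed to vanish in Classes A and B. It also obeys the strict dominant energy condition. The factor $2/7$ puts it outside the family of \cite{BFW}, and shows that their conclusion does not extend to all static spacetimes.

Finally, the dimension matters. The five-dimensional spacetime with $V=1$ over the flat cone on $S^3/\mathbb Z_2$ is an incomplete vacuum solution. Its radial potentials are again at least $3/(4r^2)$, so it is QM-nonsingular.

\section{Conclusions}

In four-dimensional static spacetimes made of vacuum, fluids or scalar fields as in Corollary \ref{cor1}, a quantum particle cannot heal a singularity unless the redshift is unbounded. For arbitrary redshift, healing is excluded by the null energy condition with margin $\kappa>6$. The exponent bound $\nu<3$ in the proof plays the role of the wall $\gamma+\delta=6$ of the power-law bowl.

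We have not decided whether a vacuum singularity at which $V\to0$ can be healed. Nor have we decided whether the null energy condition alone suffices when $V$ is bounded above and away from zero.

\end{document}
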